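\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ceilenv}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floorenv}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\parenv}[1]{\left( #1 \right)}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lmin}{\mathcal{L}_{\min}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\textbf{Asymptotically Optimal Infinity-Norm Permutation\\
    Covering Codes from Relabeled Groups}}
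\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Under the $\ell_\infty$-metric, the transitive cyclic group of degree
  $n$ has covering radius $n-\sqrt{n}+O(1)$, and Karni and Schwartz
  conjectured that no relabeling reduces it. We disprove the conjecture
  and show that the best relabeling has covering radius
  $n-(1+o(1))\sqrt{\frac12 n\ln n}$. The constant is optimal among all
  codes of the same size, and the result extends to every transitive
  group of order $n^{1+o(1)}$. We also give explicit relabelings with a
  linear-time covering-codeword algorithm, and find the exact covering
  radius of the dihedral group for almost all $n$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{ermutations} have served as codewords at least since
\cite{Sle65}, and the rank-modulation scheme for flash memories
\cite{JiaMatSchBru09} has drawn attention to the $\ell_\infty$-metric on
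the symmetric group $S_n$. The \emph{covering radius} $r(C)$ of a code
$C\subseteq S_n$ is the largest distance from a permutation to its
nearest codeword. It is the worst-case distortion when permutations are
quantized to $C$, so for a given code size we want it to be small.

Permutation covering codes in the Hamming metric were studied in
\cite{CamWan05,KeeKu06}, and bounds for the $\ell_\infty$-metric appear
in \cite{WanMazWor15,FarSchBru16,SchVon17}. Karni and Schwartz
\cite{KarSch18} built long codes out of the cyclic group $G_n$ generated
by $(1,2,\dots,n)$. Their main theorem states that
\begin{equation}
  \label{eq:natural}
  r(G_n)=n-\floorenv{\frac{\sqrt{4n+1}+1}{2}}.
\end{equation}
The metric is not invariant under conjugation, so a \emph{relabeled}
(conjugate) copy of a group may be a better code \cite{TamSch12}. For
the least covering radius of a relabeling of $G_n$, denoted
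$\lmin(G_n)$, they showed that for large $n$,
\begin{equation}
  \label{eq:old}
  n-\ceilenv{\sqrt{2n\ln n+2n}}\leq\lmin(G_n)\leq r(G_n).
\end{equation}
They found by computer that $\lmin(G_n)=r(G_n)$ for $n\leq 10$, and
conjectured this for all $n$. Wei and Zhang \cite{WeiZha19} later
extended \eqref{eq:natural} to products of two cyclic groups, and proved
that the dihedral group $D_n$ satisfies
\begin{equation}
  \label{eq:wz}
  r(G_n)-1\leq r(D_n)\leq r(G_n).
\end{equation}
We are not aware of any later improvement to \eqref{eq:old} or
\eqref{eq:wz}.

Our main result improves both sides of \eqref{eq:old} until they meet
asymptotically:
\[ \lmin(G_n)=n-\sqrt{\tfrac12 n\ln n+O(n\ln\ln n)}. \]
The lower bound holds for every code of size $n$, so a well-labeled
cyclic group is asymptotically optimal even among unstructured codes.
With a weaker error term, the same holds for every transitive group of
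order $n^{1+o(1)}$. This extension is the only place where we use the
classification of finite simple groups. We also give explicit
relabelings with covering radius at most
$n-\frac12\sqrt{n\log_2 n}+O(\sqrt n)$, and explicit counterexamples to
the conjecture for $n=40$ and for all $n\geq 133$. Finally, we show that
$r(D_n)=r(G_n)-1$ for almost all $n$.

Several of our tools come from work on covering a group by translates of
a set. Newman \cite{New67} introduced the covering method of random
choice followed by patching, and used random sets to show that it is
nearly optimal. Bollob\'as, Janson, and Riordan \cite{BolJanRio11}
showed that random $k$-subsets of suitable groups of order $k^{1+o(1)}$
cover inefficiently. Alon, Bukh, and Sudakov \cite{AloBukSud09} used
random subsets of sets of small doubling, as well as Singer difference
sets, to construct universal sets. Here we have to handle nested
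families of sets, of size about $\sqrt n$, in a group of order about
$n$. A direct union bound is then too weak, and we apply it only inside
small pieces of the group.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:any}
bounds the covering radius of arbitrary codes, and Section
\ref{sec:relabel} attains this bound by relabeling. The explicit
construction and its algorithm are in Section \ref{sec:code}. Section
\ref{sec:dihedral} treats the dihedral group, and Section \ref{sec:disc}
describes what remains open.

\section{Notations and Definitions}
\label{sec:prelim}

We write $[m,m']\eqdef\{m,\dots,m'\}$ and $[m]\eqdef[1,m]$, except where
real intervals are clearly meant. Permutations act on $[n]$, and
$(fg)(i)=f(g(i))$. For $W\subseteq S_n$ and $S\subseteq[n]$, let
$W^{-1}\eqdef\{w^{-1}:w\in W\}$ and $WS\eqdef\{w(x):w\in W,x\in S\}$.
Identifying $[n]$ with $\Z_n$, the group $G_n$ consists of the maps
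$i\mapsto i+c$, and $D_n$ of the maps $i\mapsto\pm i+c$. The distance
between $f,g\in S_n$ is
\[ d(f,g)\eqdef\max_{i\in[n]}\abs{f(i)-g(i)}. \]

\begin{definition}
  For $C\subseteq S_n$ and $h\in S_n$, let $C^h\eqdef hCh^{-1}$, and
  \[ r(C)\eqdef\max_{f\in S_n}\min_{g\in C}d(f,g),\qquad
  \lmin(C)\eqdef\min_{h\in S_n}r(C^h). \]
  The least covering radius of a code in $S_n$ with at most $M$
  codewords is denoted by $r^*(n,M)$.
\end{definition}

Since $d(fh,gh)=d(f,g)$, we have $r(C^h)=r(hC)$.

We shall always consider a radius of the form $n-1-a$, where $1\leq
a\leq n/2$ is an integer. As in \cite{KarSch18}, only the bottom values
$B\eqdef[a]$ and the top values $T\eqdef[n-a+1,n]$ then matter. Let
$J\eqdef B\cup T$. The set of values at distance more than $n-1-a$ from
$j\in J$ is
\[ E_j\eqdef\begin{cases}
  [n-k+1,n] & j=a+1-k\in B,\\
  [k] & j=n-a+k\in T,
\end{cases} \]
and for $j\notin J$ there are no such values. We call
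$k_j\eqdef\abs{E_j}$ the \emph{reach} of $j$. Each reach in $[a]$ occurs
once in $B$ and once in $T$, so $\sum_{j\in J}k_j=a(a+1)$.

\begin{definition}
  Given $f\in S_n$, we say that $j\in J$ \emph{blocks} $g\in S_n$ if
  $g(f^{-1}(j))\in E_j$.
\end{definition}

Thus $d(f,g)\leq n-1-a$ if and only if no value blocks $g$, in which
case we say that $g$ \emph{covers} $f$. If some $f$ makes all the
codewords of $C$ blocked, then $r(C)\geq n-a$.

\section{The Covering Radius of Arbitrary Codes}
\label{sec:any}

We begin by estimating the probability that a codeword is not blocked.
We use Bregman's bound \cite{Bre73}: a binary square matrix with
positive row sums $s_1,\dots,s_n$ has permanent at most
$\prod_i(s_i!)^{1/s_i}$.

\begin{lemma}
  \label{lem:prob}
  Let $n\geq 4$, $\eta\eqdef(2+\ln n)/n$, $g\in S_n$, and $J'\subseteq
  J$. For a uniformly random $f\in S_n$, the probability that no $j\in
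  J'$ blocks $g$ is at most
  \[ \exp\Big(-\frac{1-\eta}{n}\sum_{j\in J'}k_j\Big). \]
\end{lemma}
\begin{IEEEproof}
  Let $\varphi(s)\eqdef\frac1s\ln s!$. The permutation $gf^{-1}$ is
  uniform, and the favorable outcomes are counted by a permanent with
  row sums $n-k_j$ for $j\in J'$, and $n$ otherwise. Since
  $n!=e^{n\varphi(n)}$, the probability is at most
  $\exp(-\sum_{j\in J'}(\varphi(n)-\varphi(n-k_j)))$. For $n/2<s\leq n$,
  the inequality $s!\leq e\sqrt{s}(s/e)^s$ gives
  \[ \varphi(s)-\varphi(s-1)=\frac{\ln s-\varphi(s)}{s-1}
  \geq\frac1n\parenv{1-\frac{1+\frac12\ln s}{s}}\geq\frac{1-\eta}{n}. \]
  Summing over $s\in[n-k_j+1,n]$ proves the claim.
\end{IEEEproof}

For codes of size $n$, Lemma \ref{lem:prob} and the sphere-covering
argument give $r(C)\geq n-(1+o(1))\sqrt{n\ln n}$. We improve on this by
saving the values of small reach, and using them to block the last
$\sqrt n$ codewords one at a time.

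\begin{theorem}
  \label{th:lower}
  For all sufficiently large $n$, and all $\sqrt n\leq M\leq e^{\sqrt
    n}$,
  \[ r^*(n,M)\geq n-\ceilenv{\sqrt{n\parenv{\ln\frac{M}{\sqrt n}+11}}\,}. \]
\end{theorem}
\begin{IEEEproof}
  Let $\abs{C}\leq M$, let $a$ be the ceiling in the statement, and let
  $u\eqdef\ceilenv{\sqrt n}$. Then $3u<a=O(n^{3/4})$. Define
  $J'\eqdef\{j\in J:k_j>3u\}$, so that
  \[ \sum_{j\in J'}k_j=a(a+1)-3u(3u+1)\geq a^2-(9+o(1))n. \]
  Choose $f$ uniformly at random, and call $g\in C$ a \emph{survivor} if
  no $j\in J'$ blocks it. Since $\eta a^2/n=o(1)$, Lemma \ref{lem:prob}
  bounds the expected number of survivors by $e^{-2+o(1)}\sqrt n\leq
  u/2$. With probability at least $\frac12$, there are at most $u$ of
  them.

  For $g\in C$ let $X_g\eqdef g^{-1}([n-2u+1,n])$. The probability that
  some $X_g$ contains at least $u$ elements of $f^{-1}(J')$ is at most
  \[ M\binom{2u}{u}\parenv{\frac{2a}{n}}^u\leq\parenv{\frac{8ea}{n}}^u=o(1). \]
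  We may therefore fix $f$ with at most $u$ survivors, such that every
  $X_g$ has more than $u$ positions outside $f^{-1}(J')$.

  We now build a new permutation, keeping the values of $J'$ where $f$
  has them. The $u$ values of $B$ with reach in $[2u+1,3u]$ are still
  unplaced, and each has $E_j\supseteq[n-2u+1,n]$. For each survivor $g$
  in turn, put one of these values in a vacant position of $X_g$, which
  blocks $g$. Any completion to a permutation makes all of $C$ blocked,
  so $r(C)\geq n-a$.
\end{IEEEproof}

The term $\ln(M/\sqrt n)$ is the correct one over a wide range of code
sizes.

\begin{corollary}
  \label{cor:allsizes}
  Fix $\epsilon>0$. If $M\geq n^{1/2+\epsilon}$ and $\ln M=o(n)$, then
  \[ r^*(n,M)=n-(1+o(1))\sqrt{n\ln(M/\sqrt n)}. \]
\end{corollary}
\begin{IEEEproof}
  For $M\leq e^{\sqrt n}$ the lower bound is Theorem \ref{th:lower}. For
  larger $M$, take $a=\lceil\sqrt{n\ln M/(1-\eta)}\rceil$. By Lemma
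  \ref{lem:prob} with $J'=J$, the expected number of codewords covering
  a random $f$ is less than $1$, so $r^*(n,M)\geq n-a$.

  For the upper bound, fix $\gamma\in(0,1)$, and let $x\eqdef M/\sqrt n$
  and $a\eqdef\lfloor\sqrt{(1-\gamma)n\ln x}\rfloor=o(n)$. Revealing the
  values $g(f^{-1}(j))$ one by one shows that a uniformly random $g$
  covers a given $f$ with probability at least
  \[ \prod_{j\in J}\parenv{1-\frac{k_j}{n-2a}}=e^{-(1+o(1))a^2/n}\geq x^{-1+\gamma/2}. \]
  Hence $M$ independent random codewords all fail to cover $f$ with
  probability at most $\exp(-\sqrt n\,x^{\gamma/2})$. Only the positions
  of $J$ in $f$ matter, and these can be chosen in at most
  $n^{2a}\leq\exp(2\sqrt{n\ln x}\cdot\ln n)$ ways. Since $x\geq
  n^\epsilon$, a union bound gives $r^*(n,M)\leq n-1-a$ for large $n$.
\end{IEEEproof}

\section{Relabeling Transitive Groups}
\label{sec:relabel}

We now attain the bound of Theorem \ref{th:lower} with group codes. We
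first reduce the problem to finding a subset $W$ of the group with small
doubling, and then find such subsets.

\subsection{A Random Relabeling}

The relabeling places the values of $J$ at random inside a small set
that $W$ does not spread out much. For a typical $g$, only a few entries
of $f$ can then block any of the codewords in $hWg$. These entries can
be arranged in so few ways that a union bound becomes possible.

\begin{lemma}
  \label{lem:main}
  The following holds for all sufficiently large $n$. Let $H\leq S_n$ be
  transitive of order $\sigma n$, and let $\emptyset\neq W\subseteq H$
  satisfy $\abs{W}\leq\sqrt n$ and $\abs{W^{-1}W}\leq 2\abs{W}$. If
  \[ \lambda\eqdef\ln\abs{W}-4\ln\sigma-12\ln\ln n\geq 1, \]
  then $\lmin(H)\leq n-\sqrt{\lambda n}$.
\end{lemma}
\begin{IEEEproof}
  The hypotheses imply $\lambda\leq\frac12\ln n$ and $\sigma\leq
  n^{1/8}$. For any $x,y\in[n]$, exactly $\sigma$ elements of $H$ map
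  $x$ to $y$. Define
  \[ a\eqdef\floorenv{\sqrt{\lambda n}},\qquad
  m\eqdef\ceilenv{2a\ln n},\qquad
  t\eqdef 18\sigma\ln^3 n,\qquad
  p_j\eqdef\frac{k_j+a^{2/3}}{m}\quad(j\in J). \]
  For large $n$,
  \begin{equation}
    \label{eq:pj}
    p_j\leq\frac{1}{\ln n},\qquad
    \frac mn\sum_{j\in J}p_j=\frac{a(a+1)+2a^{5/3}}{n}\leq\lambda+1.
  \end{equation}
  It suffices to find $h\in S_n$ with $r(hH)\leq n-1-a$.

  \emph{Step 1: The support.} We find $S\subseteq[n]$ with $\abs{S}=m$,
  such that $Q\eqdef W^{-1}S$ has size at most $4\sigma m$. Let
  $b\eqdef\ceilenv{\sigma m/\abs{W}}\leq 2\sigma m/\abs{W}$. Choose
  points $y_1,\dots,y_b$ in turn, each outside the sets $W^{-1}W\{y_i\}$
  of the earlier points. This is possible because $2\abs{W}b\leq 4\sigma
  m<n$. The sets $W\{y_i\}$ are pairwise disjoint, and each has size at
  least $\abs{W}/\sigma$. Let $S$ be any $m$-subset of their union. Then
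  $Q\subseteq\bigcup_i W^{-1}W\{y_i\}$ has size at most $4\sigma m$.

  \emph{Step 2: The relabeling.} Let $\xi_x$, $x\in S$, be independent
  uniform real numbers between $0$ and $1$. Order $S$ by increasing
  $\xi_x$. Let $h$ map the first $a$ points to $1,\dots,a$ and the last
  $a$ points to $n-a+1,\dots,n$, in this order, and complete $h$ to a
  permutation. Let $I_j$ be the real interval $[0,p_j]$ if $j\in T$, and
  $[1-p_j,1]$ if $j\in B$.

  The number of $x\in S$ with $\xi_x\in I_j$ is binomial with mean
  $k_j+a^{2/3}\leq 2a$. By the Chernoff bound, it is less than $k_j$
  with probability at most $\exp(-a^{1/3}/4)$. Thus, with probability
  $1-o(1)$, for all $j\in J$ and $x\in[n]$,
  \begin{equation}
    \label{eq:dominate}
    h(x)\in E_j\quad\Longrightarrow\quad x\in S\text{ and }\xi_x\in I_j.
  \end{equation}

  \emph{Step 3: Patterns.} A \emph{pattern} is an injective map
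  $\phi:J_\phi\to Q$, where $J_\phi\subseteq J$. The \emph{load} of
  $w\in W$ is the sum of $p_j$ over those $j\in J_\phi$ with
  $w(\phi(j))\in S$, and $w$ is \emph{light} if its load is at most
  $\lambda+2$. A pattern is \emph{good} if $\abs{J_\phi}\leq t$ and at
  least $\abs{W}/(2\ln n)$ elements of $W$ are light. These notions do
  not depend on the $\xi_x$.

  Given $f\in S_n$ and $g\in H$, let $\phi_{f,g}$ be the restriction of
  $gf^{-1}$ to those $j\in J$ that it maps into $Q$. We claim that for
  every $f$ there is a $g$ for which $\phi=\phi_{f,g}$ is good.

  Choose $g\in H$ uniformly. Since $w(x)\in S$ implies $x\in Q$, the
  load of $w$ equals the sum of $p_j$ over all $j\in J$ with
  $wgf^{-1}(j)\in S$. By transitivity and \eqref{eq:pj}, its expectation
  is at most $\lambda+1$. By Markov's inequality, $w$ is light with
  probability at least $1/(\lambda+2)\geq 1/\ln n$. Also,
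  \[ \mathbb{E}\abs{J_\phi}=\frac{2a\abs{Q}}{n}\leq\frac{8\sigma am}{n}
  \leq 9\sigma\ln^2n=\frac{t}{2\ln n}. \]
  If $\theta$ denotes the fraction of light elements in $W$, then
  $\theta-\abs{J_\phi}/t$ has expectation at least $1/(2\ln n)$. Any $g$
  for which it is at least this large gives a good pattern.

  \emph{Step 4: The union bound.} Fix a good pattern $\phi$. We say that
  $w\in W$ \emph{escapes} $\phi$ if $\xi_{w(\phi(j))}\notin I_j$ for all
  $j\in J_\phi$ with $w(\phi(j))\in S$. The points $w(\phi(j))$ are
  distinct, and $1-p\geq e^{-p(1+p)}$ for $0\leq p\leq\frac12$. So by
  \eqref{eq:pj}, a light $w$ escapes with probability at least
  \[ \exp\parenv{-\parenv{1+\frac1{\ln n}}(\lambda+2)}\geq e^{-\lambda-3}. \]
  For each $w$, the set $w(\phi(J_\phi))$ meets $w'(\phi(J_\phi))$ for
  at most $\sigma t^2$ elements $w'\in W$. We can therefore greedily
  choose at least $\abs{W}/(2\sigma t^2\ln n)$ light elements for which
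  these sets are pairwise disjoint. They escape independently, so the
  probability that no element escapes $\phi$ is at most
  \[ \exp\parenv{-\frac{\abs{W}e^{-\lambda-3}}{2\sigma t^2\ln n}}
  =\exp\parenv{-\frac{\sigma\ln^5n}{648e^3}}. \]
  The number of good patterns is at most $(2an+1)^t\leq
  n^{2t}=\exp(36\sigma\ln^4n)$. Hence, with probability $1-o(1)$, the
  implication \eqref{eq:dominate} holds and every good pattern is
  escaped by some element of $W$. Fix such an outcome.

  Now let $f\in S_n$ be arbitrary. Take $g\in H$ such that
  $\phi=\phi_{f,g}$ is good, and $w\in W$ that escapes $\phi$. Suppose
  that some $j$ blocks $hwg$. By \eqref{eq:dominate}, the point
  $x=wgf^{-1}(j)$ lies in $S$ and $\xi_x\in I_j$. But then $j\in J_\phi$
  and $x=w(\phi(j))$, contradicting the choice of $w$. Thus $hwg\in hH$
  covers $f$.
\end{IEEEproof}

\subsection{Cyclic and Solvable Groups}

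For $G_n$ we may take $W$ to be a set of consecutive powers of the
generator. The next lemma extends this choice, and is a slight variation
on \cite[Lemma 3.3]{AloBukSud09}. For $\Delta\geq 2$, a
\emph{$\Delta$-chain} of a group $K$ is a sequence of subgroups
$1=K_0\leq K_1\leq\dots\leq K_s=K$ in which each $K_i$, $i<s$, either has
index at most $\Delta$ in $K_{i+1}$, or is normal of prime index in
$K_{i+1}$.

\begin{lemma}
  \label{lem:chain}
  If $K$ has a $\Delta$-chain and $1\leq\ell\leq\abs{K}$, then there is
  a set $W\subseteq K$ with $\ell/\Delta\leq\abs{W}\leq\ell$ and
  $\abs{W^{-1}W}\leq 2\abs{W}$.
\end{lemma}
\begin{IEEEproof}
  Let $i$ be maximal with $\abs{K_i}\leq\ell$. If $i=s$ or
  $\abs{K_{i+1}:K_i}\leq\Delta$, take $W=K_i$. Otherwise $K_{i+1}/K_i$
  is cyclic. Let $cK_i$ be a generator, whose order exceeds
  $b\eqdef\floorenv{\ell/\abs{K_i}}$, and take $W=\bigcup_{0\leq
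    j<b}c^jK_i$. Then $\ell/2\leq\abs{W}\leq\ell$ and
  $W^{-1}W\subseteq\bigcup_{\abs{j}<b}c^jK_i$.
\end{IEEEproof}

We can now determine the covering radius of the best relabeling of
$G_n$.

\begin{theorem}
  \label{th:cyclic}
  For all sufficiently large $n$,
  \[ n-\ceilenv{\sqrt{n\parenv{\tfrac12\ln n+11}}\,}\leq r^*(n,n)\leq\lmin(G_n)
  \leq n-\sqrt{n\parenv{\tfrac12\ln n-13\ln\ln n}}. \]
  More generally, every solvable transitive group $H\leq S_n$ of order
  at most $n(\ln n)^{O(1)}$, such as $D_n$, satisfies
  \[ \lmin(H)=n-\sqrt{\tfrac12n\ln n+O(n\ln\ln n)}. \]
\end{theorem}
\begin{IEEEproof}
  The lower bounds follow from Theorem \ref{th:lower}. A solvable group
  has a $2$-chain, so Lemma \ref{lem:chain} gives a set $W$ with
  $\frac12\sqrt n\leq\abs{W}\leq\sqrt n$. The upper bounds then follow
  from Lemma \ref{lem:main}.
\end{IEEEproof}

\subsection{General Transitive Groups}

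To remove the solvability assumption we need a large subgroup with a
suitable chain. We use the following standard facts.
\begin{itemize}
\item With finitely many exceptions, a non-abelian finite simple group
  is alternating or of Lie type \cite{GorLyoSol94}.
\item If $L$ is simple of Lie type in characteristic $p$, then the
  normalizer $R$ of a Sylow $p$-subgroup (a Borel subgroup) is solvable.
  Moreover, $L$ is a union of $\omega$ double cosets of $R$, where
  $\omega$ is the order of the Weyl group. If $L$ has rank $s$, then
  $\ln\omega=O(s\ln(s+1))$ and $\ln\abs{L}=\Omega(s^2)$ \cite{Car72}.
\end{itemize}
Consequently $\abs{L}\leq\omega\abs{R}^2$ and $\omega=\abs{L}^{o(1)}$,
so $\abs{R}\geq\abs{L}^{1/2-o(1)}$ as $\abs{L}\to\infty$.

\begin{lemma}
  \label{lem:subgroup}
  For every $\delta\in(0,\frac12)$ there is a constant $\Delta_0\geq 2$
  with the following property. Every finite group $G$ has a subgroup $K$
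  of order at least $\abs{G}^{1/2-\delta}$, each of whose composition
  factors is cyclic, alternating, or of order at most $\Delta_0$.
\end{lemma}
\begin{IEEEproof}
  Choose $\Delta_0$ so that every simple group $L$ not of the three
  permitted kinds is of Lie type, with
  $\abs{R}\geq\abs{L}^{1/2-\delta}$. We use induction on $\abs{G}$, the
  trivial group being clear. Let $N\cong L^b$ be a minimal normal
  subgroup of $G$, with $L$ simple, and let $\overline{K}\leq G/N$ be
  given by the induction hypothesis. If $L$ is of a permitted kind, let
  $K$ be the preimage of $\overline{K}$ in $G$.

  Otherwise, let $p$ be the characteristic of $L$, let $U$ be a Sylow
  $p$-subgroup of $N$, and let $G_1$ be the normalizer of $U$ in $G$.
  Then $N_1\eqdef G_1\cap N\cong R^b$ is solvable. By the Frattini
  argument $G=NG_1$, so $G_1/N_1\cong G/N$. Let $K$ be the preimage of
  $\overline{K}$ in $G_1$. Its composition factors are all permitted,
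  and
  \[ \abs{K}=\abs{N_1}\abs{\overline{K}}\geq
  \abs{N}^{1/2-\delta}\abs{G/N}^{1/2-\delta}=\abs{G}^{1/2-\delta}. \]
\end{IEEEproof}

\begin{theorem}
  \label{th:general}
  If $H\leq S_n$ is transitive and $\abs{H}=n^{1+o(1)}$, then
  \[ \lmin(H)=n-(1+o(1))\sqrt{\tfrac12 n\ln n}. \]
\end{theorem}
\begin{IEEEproof}
  The lower bound is Theorem \ref{th:lower}. For the upper bound, fix
  $\delta\in(0,\frac12)$ and take $K\leq H$ from Lemma
  \ref{lem:subgroup}. Refine a composition series of $K$ by inserting,
  in each non-abelian alternating factor $A_b$, the chain
  $A_1\leq\dots\leq A_b$. The indices in this chain are at most
  $b\leq\log_2\abs{A_b}$. We obtain a $\Delta$-chain with
  $\Delta=\max\{\Delta_0,\log_2\abs{H}\}=n^{o(1)}$. Lemma
  \ref{lem:chain}, with $\ell=n^{1/2-\delta}$, gives a set $W$ of size
  $n^{1/2-\delta-o(1)}$. Since $\sigma=n^{o(1)}$, Lemma \ref{lem:main}
  applies with $\lambda=(\frac12-\delta-o(1))\ln n$. As $\delta$ is
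  arbitrary, the claim follows.
\end{IEEEproof}

\section{Codes Constructed from an Explicit Relabeling}
\label{sec:code}

The relabeling of Lemma \ref{lem:main} is random, and its analysis needs
$n$ to be very large. For the cyclic group we now give an explicit
alternative that is effective even for small $n$. It rests on the
universality of Singer difference sets, an idea used in
\cite{AloBukSud09}.

\subsection{Construction and Parameters}

\begin{construction}
  \label{con:explicit}
  Let $\nu\geq 2$ and $P\eqdef 2^\nu-1$. Let $\alpha$ be a primitive
  element of $\F_{2^\nu}$, and let $\Tr$ be the trace to $\F_2$. Define
  \[ Z\eqdef\{z\in\Z:\Tr(\alpha^z)=1\}, \]
  and let $z_1<z_2<\cdots$ be the positive elements of $Z$. Given $a$
  and $n$ with $\max\{z_a,P\}\leq n/2$, let $h\in S_n$ be any permutation
  with
  \[ h(z_k)=k,\qquad h(z_a+z_k)=n+1-k,\qquad\text{for all }k\in[a]. \]
\end{construction}

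\begin{lemma}
  \label{lem:explicit}
  In Construction \ref{con:explicit}, if $2\sum_{k=1}^a(z_k+P-1)<\nu n$,
  then $r(G_n^h)\leq n-1-a$.
\end{lemma}
\begin{IEEEproof}
  Fix $f\in S_n$, and index the codewords $i\mapsto h(i+c)$ of $hG_n$ by
  $c\in\Z_n$. The value $j$ blocks exactly those $c$ in
  $h^{-1}(E_j)-f^{-1}(j)$. This set is a translate of
  $Z\cap[z_{k_j}]$ modulo $n$. We call the corresponding translate of
  $[z_{k_j}]$ the \emph{arc} of $j$.

  A \emph{window} is a set of $P$ consecutive elements of $\Z_n$. The
  arc of $j$ meets $z_{k_j}+P-1$ of the $n$ windows. By the hypothesis,
  some window meets at most $\nu-1$ arcs. Lift this window to an
  interval $V\subseteq\Z$. Since $z_a+P\leq n$, it meets at most one
  lift of each arc. Hence the blocked elements of $V$ lie in a union of
  at most $\nu-1$ translates $Z+b_i$.

  The $\F_2$-linear forms $y\mapsto\Tr(y\alpha^{-b_i})$ are fewer than
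  $\nu$, so they have a common zero $y\neq 0$. As $V$ consists of $P$
  consecutive integers, $y=\alpha^c$ for some $c\in V$. Then $c\notin
  Z+b_i$ for all $i$, so the codeword $c$ covers $f$.
\end{IEEEproof}

\begin{example}
  \label{ex:40}
  For $\nu=2$, the set $Z$ consists of the integers not divisible by
  $3$. Let $n=40$ and $a=6$. Then $h$ maps $1,2,4,5,7,8$ to $1,\dots,6$,
  and maps $9,10,12,13,15,16$ to $40,39,\dots,35$. Since
  $\sum_{k=1}^6(z_k+2)=39<40$, we get $r(G_{40}^h)\leq 33$, whereas
  $r(G_{40})=34$ by \eqref{eq:natural}.
\end{example}

\begin{theorem}
  \label{th:explicit}
  For every $n\geq 133$, Construction \ref{con:explicit} gives a
  relabeling with $r(G_n^h)<r(G_n)$. As $n\to\infty$, it gives
  relabelings with
  \[ r(G_n^h)\leq n-\tfrac12\sqrt{n\log_2n}+O(\sqrt n). \]
\end{theorem}
\begin{IEEEproof}
  For the first claim, take $\nu=2$ and $a=n-r(G_n)$. By
  \eqref{eq:natural}, $a(a-1)\leq n<a(a+1)$, so $a\geq 12$. Here
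  $z_k=k+\floorenv{(k-1)/2}$, so $2z_a\leq 3a\leq n$ and
  \[ \sum_{k=1}^a(z_k+2)=\floorenv{\frac{3a^2+8a+1}{4}}. \]
  This equals $132$ for $a=12$, and is less than $a(a-1)$ for $a\geq
  13$. Thus Lemma \ref{lem:explicit} applies.

  For the second claim, take $\nu=\floorenv{\frac12\log_2n}$ and
  $a=\lfloor\sqrt{\nu n/2}\rfloor-2^\nu$. Any $P$ consecutive integers
  contain $2^{\nu-1}$ elements of $Z$, so $z_k\leq
  P\ceilenv{k/2^{\nu-1}}\leq 2k+P$. Therefore $\max\{z_a,P\}\leq n/2$
  for large $n$, and
  \[ 2\sum_{k=1}^a(z_k+P-1)\leq 2a(a+1)+4aP<2(a+2^\nu)^2\leq\nu n. \]
  Lemma \ref{lem:explicit} applies again, and
  $a=\frac12\sqrt{n\log_2n}-O(\sqrt n)$.
\end{IEEEproof}

By Theorem \ref{th:lower}, the explicit relabeling asymptotically
achieves at least $1/\sqrt{2\ln 2}\approx 0.849$ of the largest possible
value of $n-r(C)$ among codes of size $n$.

\subsection{Covering-Codeword Algorithm and Longer Codes}

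The proof of Lemma \ref{lem:explicit} is an algorithm, once tables of
$h$ and $h^{-1}$ are stored. Given $f$, compute the endpoints of the
$2a$ arcs. Using prefix sums, count in $O(n)$ time how many arcs meet
each window, and pick a window that meets fewer than $\nu$. Then test
its $P$ codewords against the values that own these arcs, in $O(\nu P)$
time. For the parameters of Theorem \ref{th:explicit} the total time is
$O(n)$. To work with $G_n^h$ instead of $hG_n$, run the algorithm on
$fh$ and multiply the output by $h^{-1}$ on the right.

Relabeling also improves the long codes of \cite{KarSch18}. When $m$
divides $n$, their construction turns any code $C\subseteq S_m$ into a
code in $S_n$ of size $n!(\abs{C}/m!)^{n/m}$ and covering radius at most
$r(C)$. With $C=G_m$ the radius is $m-\sqrt m+O(1)$. Replacing $G_m$ by
the relabeling of Theorem \ref{th:cyclic} leaves the size unchanged, and
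lowers the radius to at most $m-(1-o(1))\sqrt{\frac12m\ln m}$.

\section{The Covering Radius of the Dihedral Group}
\label{sec:dihedral}

We return to natural labelings, and decide between the two values
allowed by \eqref{eq:wz}. Throughout this section $n$ is large and
$a\eqdef n-r(G_n)$, so that $a(a-1)\leq n<a(a+1)$. We assume that
$r(D_n)=r(G_n)$, and fix a permutation $f$ for which every element of
$D_n$ is blocked.

Place the positions at the integer points of a circle of length $n$. For
each $j\in J$, put a \emph{token} of reach $k_j$ at $f^{-1}(j)$. The
\emph{type} of the token is $B$ or $T$, according to the set containing
$j$. We name tokens by their positions, and write $k(x)$ for the reach
of the token $x$. Its \emph{wings} are the arcs $[x-k(x),x]$ (left) and
$[x,x+k(x)]$ (right). We divide the wings into two families:
\begin{itemize}
\item $\cR$ consists of the right wings of $B$-tokens and the left wings
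  of $T$-tokens.
\item $\cF$ consists of the left wings of $B$-tokens and the right wings
  of $T$-tokens.
\end{itemize}
The rotation with $g(c)=n$ and $g(c+1)=1$ is blocked exactly when the
arc $[c,c+1]$ lies in a wing from $\cR$. Likewise, the reflection with
$g(c)=1$ and $g(c+1)=n$ is blocked exactly when $[c,c+1]$ lies in a wing
from $\cF$. Hence each family covers the circle. Each has total length
$a(a+1)$, which exceeds $n$ by at most $2a$.

Call a token \emph{clean} if it is not an interior point of a wing of a
token of the other type. Call it \emph{large} if its reach is at least
$a/2$.

\begin{lemma}
  \label{lem:clean}
  If $x$ is a clean $B$-token and $y$ is a clean $T$-token, then $n\leq
  a(a+1)-k(x)-k(y)$.
\end{lemma}
\begin{IEEEproof}
  Let $I$ be the open arc running rightwards from $x$ to $y$, and $I'$
  the open arc running rightwards from $y$ to $x$. If the left wing of a
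  $B$-token outside $I$ met $I$, it would pass over $y$. If the right
  wing of a $T$-token outside $I$ met $I$, it would pass over $x$.
  Neither is possible, so $I$ is covered by the $\cF$-wings of tokens in
  $I$. In the same way, $I'$ is covered by the $\cR$-wings of tokens in
  $I'$. Adding lengths, $n$ is at most the total reach of the tokens
  other than $x$ and $y$.
\end{IEEEproof}

\begin{lemma}
  \label{lem:dirty}
  At most $68\sqrt a$ large tokens are not clean.
\end{lemma}
\begin{IEEEproof}
  Let $Y$ be the set of points lying in two wings of the same family.
  Its measure is at most $4a$. We also note that at most $12$ large
  tokens lie within distance $a$ of any given point. Indeed, their
  $\cR$-wings lie in an arc of length $4a$, and so have total length at
  most $4a+2a$.

  Let $x$ be a large token that is not clean. We claim that there is a
  token within distance $a$ of $x$ (possibly $x$ itself), of some reach
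  $s(x)$, such that the part of $Y$ within distance $a$ of $x$ has
  measure at least $s(x)/2$.

  Reflecting the circle, or exchanging the types, only interchanges
  $\cR$ and $\cF$. We may thus assume that $x=0$ is a $B$-token, and
  that there is a $T$-token $y$ with $1\leq y<k(y)$. Let $z$ be a token
  whose $\cF$-wing contains $[0,1]$. Then $z\neq x,y$, and both $y$ and
  $z$ are within distance $a$ of $x$. Set
  $s=s(x)\eqdef\min\{k(x),k(y),k(z)\}$. The $\cR$-wings of $x$ and $y$
  both contain $[0,\min\{y,s\}]$, which proves the claim if $y\geq s/2$.
  If $y<s/2$, take an arc of length $s$ that contains $[0,1]$ and lies
  in the $\cF$-wing of $z$. This arc lies in $[-s,s]$, and its part
  outside $[0,y]$ is covered by the $\cF$-wings of $x$ and $y$. That
  part has measure at least $s-y>s/2$, proving the claim.

  Let $N$ be the number of large tokens that are not clean, and sum the
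  claim over them. Each point of $Y$ is counted at most $12$ times, so
  $\sum_x s(x)\leq 96a$. On the other hand, there are two tokens of each
  reach, so each positive integer occurs at most $24$ times among the
  $s(x)$. Therefore $\sum_x s(x)\geq N^2/48$, and $N\leq\sqrt{4608a}\leq
  68\sqrt a$.
\end{IEEEproof}

\begin{theorem}
  \label{th:dihedral}
  Let $n$ be sufficiently large, and let
  $a=\lfloor(\sqrt{4n+1}+1)/2\rfloor$. If $n>a(a-1)+136\sqrt a$, then
  \[ r(D_n)=n-1-\floorenv{\frac{\sqrt{4n+1}+1}{2}}. \]
  In particular, this formula holds for all but $O(X^{3/4})$ of the
  integers $n\leq X$.
\end{theorem}
\begin{IEEEproof}
  If the formula fails, then $r(D_n)=r(G_n)$ by \eqref{eq:wz}, and the
  two lemmas apply. Since $68\sqrt a\leq a/2$, Lemma \ref{lem:dirty}
  gives a clean token of each type with reach at least $a-68\sqrt a$.
  Lemma \ref{lem:clean} then yields $n\leq a(a-1)+136\sqrt a$, a
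  contradiction. For the last claim, each $a\leq\sqrt X+1$ accounts for
  $O(\sqrt a)$ exceptions.
\end{IEEEproof}

\section{Discussion}
\label{sec:disc}

The natural labeling of the cyclic group is within $1$ of the worst
labeling \cite{KarSch18}, and we have seen that it is far from the best.
A good relabeling multiplies $n-r(G_n)$ by $(1+o(1))\sqrt{\frac12\ln
  n}$, and no code of the same size does asymptotically better. The same
optimum is reached by every transitive group of order $n^{1+o(1)}$.

Some finer questions remain. The bounds of Theorem \ref{th:cyclic} leave
a relative error of $O(\ln\ln n/\ln n)$ in $n-\lmin(G_n)$. We have not
removed it, and the corresponding gap for covering by translates is
posed as a question in \cite[Section 4]{BolJanRio11}. We do not have an
explicit relabeling with the optimal constant. Nor do we know whether a
uniformly random relabeling is optimal, a question closely related to
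Green's problem on covering $\Z_p$ by translates of a random set of size
$\sqrt p$ \cite{Gre}. The smallest $n$ with $\lmin(G_n)<r(G_n)$ lies
between $11$ and $40$, by the search in \cite{KarSch18} and Example
\ref{ex:40}. Finally, Theorem \ref{th:dihedral} does not determine
$r(D_n)$ for a set of lengths of density zero.

\begin{thebibliography}{99}

\bibitem{AloBukSud09}
N.~Alon, B.~Bukh, and B.~Sudakov, ``Discrete Kakeya-type problems and
small bases,'' \emph{Israel J. Math.}, vol.~174, pp.~285--301, 2009.

\bibitem{BolJanRio11}
B.~Bollob\'as, S.~Janson, and O.~Riordan, ``On covering by translates of
a set,'' \emph{Random Structures Algorithms}, vol.~38, pp.~33--67, 2011.

\bibitem{Bre73}
L.~M. Bregman, ``Some properties of nonnegative matrices and their
permanents,'' \emph{Soviet Math. Dokl.}, vol.~14, pp.~945--949, 1973.

\bibitem{CamWan05}
P.~J. Cameron and I.~M. Wanless, ``Covering radius for sets of
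permutations,'' \emph{Discrete Math.}, vol.~293, pp.~91--109, 2005.

\bibitem{Car72}
R.~W. Carter, \emph{Simple Groups of Lie Type}. Wiley, 1972.

\bibitem{FarSchBru16}
F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Bounds for permutation
rate-distortion,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~2,
2016.

\bibitem{GorLyoSol94}
D.~Gorenstein, R.~Lyons, and R.~Solomon, \emph{The Classification of the
  Finite Simple Groups}. American Mathematical Society, 1994.

\bibitem{Gre}
B.~Green, ``100 open problems,'' manuscript.

\bibitem{JiaMatSchBru09}
A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank modulation for
flash memories,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~6,
2009.

\bibitem{KarSch18}
R.~Karni and M.~Schwartz, ``Infinity-norm permutation covering codes
from cyclic groups,'' arXiv:1703.00500, 2017. Journal version:
\emph{IEEE Trans. Inform. Theory}, vol.~64, no.~7, 2018.

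\bibitem{KeeKu06}
P.~Keevash and C.~Y. Ku, ``A random construction for permutation codes
and the covering radius,'' \emph{Des. Codes Cryptogr.}, vol.~41,
pp.~79--86, 2006.

\bibitem{New67}
D.~J. Newman, ``Complements of finite sets of integers,''
\emph{Michigan Math. J.}, vol.~14, pp.~481--486, 1967.

\bibitem{SchVon17}
M.~Schwartz and P.~O. Vontobel, ``Improved lower bounds on the size of
balls over permutations with the infinity metric,'' \emph{IEEE Trans.
  Inform. Theory}, vol.~63, no.~10, 2017.

\bibitem{Sle65}
D.~Slepian, ``Permutation modulation,'' \emph{Proc. IEEE}, vol.~53,
pp.~228--236, 1965.

\bibitem{TamSch12}
I.~Tamo and M.~Schwartz, ``On the labeling problem of permutation group
codes under the infinity metric,'' \emph{IEEE Trans. Inform. Theory},
vol.~58, no.~10, 2012.

\bibitem{WanMazWor15}
D.~Wang, A.~Mazumdar, and G.~W. Wornell, ``Compression in the space of
permutations,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~12,
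2015.

\bibitem{WeiZha19}
X.~Wei and X.~Zhang, ``Covering radius of permutation groups with
infinity-norm,'' arXiv:1905.08098, 2019.

\end{thebibliography}

\end{document}
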